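# Rigidity for logarithmic Monge–Ampère flows beyond self-similarity and convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Xin proved that every entire convex solution of $\log\det D^2u=\frac12x\cdot Du-u$ is quadratic. We strengthen this theorem in three directions. We remove self-similarity, proving a one-sided Jörgens–Calabi–Pogorelov theorem for ancient solutions of $v_t=\log\det D^2v$. We prove rigidity of entire shrinking Kähler–Ricci potentials that grow faster than $\log|z|$, and of those that are convex. Finally, we prove rigidity of convex self-shrinkers for general elliptic operators under a sharp growth condition on the operator.

## 1. Introduction

### Known results

A convex solution of
$$\log\det D^2u=\tfrac12x\cdot Du-u \tag{1}$$
defines a spacelike Lagrangian self-shrinker in $\mathbb R^{2n}_n$. The function $v(x,t)=-t\,u(x/\sqrt{-t})$ then solves the potential equation of Lagrangian mean curvature flow,
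$$v_t=\log\det D^2v,\qquad D^2v>0. \tag{2}$$
Huang–Wang [HW] and Chau–Chen–Yuan [CCY] proved that entire convex solutions of (1) are quadratic under a decay restriction on the Hessian. Ding–Xin [DX] removed the restriction. To my knowledge, the strongest related results are the following.

*Ancient solutions.* Gutiérrez–Huang [GH] and Xiong–Bao [XB] proved Liouville theorems for parabolic Monge–Ampère equations under two-sided bounds on $v_t$. These theorems do not contain [DX].

*The Kähler–Ricci equation.* The complex analogue of (1), for strictly plurisubharmonic $u$ on $\mathbb C^n=\mathbb R^{2n}$, is
$$\log\det(u_{i\bar j})=\tfrac12x\cdot Du-u. \tag{3}$$
Rigidity is known under a lower bound on the metric [CCY], for complete metrics [DLY], and for $n=1$ [W1]. Pan–Wang [PW] report that W. Wang's thesis [W3] settles the circle-invariant case and the case of solutions that are both convex and proper. They list the general problem as open. For the stationary equation $\det(u_{i\bar j})=1$, rigidity was recently proved for convex solutions [CHS] and under two-sided quadratic growth [CL].

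*General operators.* W. Wang [W2] proved rigidity of strictly convex entire solutions of
$$F(D^2u)=\tfrac12x\cdot Du-u \tag{4}$$
when $F$ is elliptic, $F$ grows at most logarithmically, and the matrix product $DF(S)\,S$ is bounded. Pan–Wang [PW] treat, without convexity, operators that are bounded above and for which $\operatorname{tr}DF$ is controlled by $F$.

### New results

All solutions below are smooth.

**Theorem A.** *Let $v$ solve (2) on $\mathbb R^n\times(-\infty,0)$. Assume one of the following.*

*(a) $\sup\det D^2v<\infty$.*

*(b) There are constants $c,C>0$, times $t_k\to-\infty$, and ellipsoids $E_k$ centred at $0$, such that*
$$\rho_k:=|E_k|/|t_k|^{n/2}\ge c,\qquad v(\cdot,t_k)\le (C+2\log\rho_k)|t_k|\ \text{ on }E_k .$$

*Then there is a constant positive definite matrix $Q$ such that*
$$D^2v\le Q\ \text{ everywhere},\qquad \det Q=\sup\det D^2v,$$
*and $D^2v(\lambda x,\lambda^2t)\to Q$ in $L^p_{\rm loc}(\mathbb R^n\times(-\infty,0))$ as $\lambda\to\infty$, for every $p<\infty$.*

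*If $\det D^2v(x_1,t_1)=\det Q$ at one point, then for $t\le t_1$ we have $v=\frac12Qx\cdot x+t\log\det Q+\ell(x)$ with $\ell$ affine.*

Condition (b) holds, for example, if $v(x,t)\le C|t|$ for $|x|\le\delta\sqrt{|t|}$ along one sequence of times tending to $-\infty$. A self-shrinker satisfies this automatically, and for it $D^2v(\lambda x,\lambda^2t)$ does not depend on $\lambda$. Hence Theorem A contains the Ding–Xin theorem. Applied to stationary solutions, it gives the Jörgens–Calabi–Pogorelov theorem.

Two one-dimensional solutions of (2) show the limits of the statement. The cigar
$$v=\tfrac12x^2-\int_{-\infty}^{x+t}\log(1+e^s)\,ds$$
satisfies (a), so $v$ need not be quadratic. The solution $v=e^x+tx$ shows that some hypothesis is necessary.

**Corollary B.**

*(i) Suppose a solution of (2) on $\mathbb R^n\times(-\infty,0)$ satisfies $v(Gx,\lambda^2t)=\lambda^2v(x,t)$ for a single $\lambda>1$ and a single $G\in GL_n(\mathbb R)$. Then $D^2v$ is constant.*

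*(ii) Let $A$ be any real $n\times n$ matrix with $\operatorname{tr}A\ge n/2$. If $u$ is an entire convex solution of*
$$\log\det D^2u=Ax\cdot Du-u,$$
*then $\operatorname{tr}A=n/2$ and $u$ is a quadratic polynomial. For $A=aI$ with any $a<\frac12$, there are non-quadratic entire convex solutions.*

The Ding–Xin theorem is the case $A=\frac12I$.

**Theorem C.** *An entire strictly plurisubharmonic solution of (3) is a quadratic polynomial if either*

*(i) $u(z)/\log|z|\to+\infty$ as $|z|\to\infty$, or*

*(ii) $u$ is convex, that is, $D^2u\ge0$.*

Part (i) assumes no convexity, symmetry, completeness or derivative bound. It contains the proper convex case of [W3], since proper convex functions grow at least linearly. Part (ii) removes properness from that result. It also contains [DX]: if $U$ solves (1), then the non-proper function $U(\operatorname{Re}z)+n\log4$ solves (3). I do not settle (3) without any hypothesis.

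For a symmetric matrix $S$, write $\Lambda(S)=\max\{0,\lambda_{\max}(S)\}$. Call a nondecreasing function $f:[0,\infty)\to[0,\infty)$ *subcritical* if
$$\int_1^\infty f(r)\,r^{-2}\,dr<\infty .$$

**Theorem D.** *Let $F$ be $C^1$ on an open set $\Gamma$ of symmetric $N\times N$ matrices, with $(F^{ij})=DF>0$. Suppose there are a constant $K$ and a subcritical $f$ such that*
$$F^{ij}(S)S_{ij}\le K(1+|F(S)|),\qquad F(S)\le f(\Lambda(S)) \tag{5}$$
*for all positive semidefinite $S\in\Gamma$. Then every entire convex solution of (4) with $D^2u\in\Gamma$ equals $u(0)+\frac12D^2u(0)x\cdot x$.*

*The integral condition is sharp. If $g:(0,\infty)\to\mathbb R$ is a smooth increasing diffeomorphism with $\int_1^\infty g(r)r^{-2}dr=\infty$, then (4) with $F(S)=g(\operatorname{tr}S)$ has a non-quadratic entire convex solution.*

Theorem D contains the general theorem of [W2]. It allows almost linear growth of $F$ in place of logarithmic growth, and it replaces the matrix bound by a one-sided bound on the trace. For example, it covers $F=\sigma_k^{\,p}$ for $0<p<1/k$.

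## 2. A barrier

We start with a barrier of Keller–Osserman type. Throughout, $B_R$ denotes a closed ball.

**Lemma 1.** *Let $f$ be subcritical. There are $R,C_0$, depending only on $f$, with the following property. If $0\le s\le1$ and $v_t\le f(\Lambda(D^2v))$ on $\mathbb R^N\times[0,s]$, then*
$$v(x,s)\le\max_{B_R(x)}v(\cdot,0)+C_0. \tag{6}$$
*If also $v(\cdot,0)$ is convex and $0<\theta<1$, then*
$$v(\theta x,s)\le\theta v(x,0)+(1-\theta)\max_{B_{R/(1-\theta)}}v(\cdot,0)+C_0. \tag{7}$$

*Proof.* Replace $f$ by $\sqrt r+\int_0^1f(r+\sigma)\,d\sigma$. We may then assume that $f$ is continuous, strictly increasing and unbounded. Let $h=f^{-1}$. Since $f(r)/r\le\int_r^\infty f(\sigma)\sigma^{-2}d\sigma\to0$, there is $p_0>f(0)$ with $h(p)>2p$ for $p\ge p_0$. By Fubini's theorem,
$$\int_{p_0}^\infty\frac{dp}{h(p)}\le\int_{h(p_0)}^\infty\frac{f(r)}{r^2}\,dr<\infty .$$
Hence, for small $\varepsilon\in(0,\frac12]$, the solution of
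$$\beta''=\varepsilon h(\beta'),\qquad\beta(0)=0,\quad\beta'(0)=p_0$$
exists on an interval $[0,R)$ with $2<R<\infty$, and $\beta'\to\infty$ at $R$.

Put $\varrho=\sqrt{1+|x|^2}+t$ and $b=\beta(\varrho)$ on $\{\varrho<R,\ 0\le t\le s\}$. Then $b_t=\beta'$ and $\Lambda(D^2b)\le\beta''+\beta'<h(\beta')$. The radial derivative of $v-b$ tends uniformly to $-\infty$ as $\varrho\to R$, so $v-b$ attains its maximum. At a maximum point with $t>0$ we would have
$$\beta'\le v_t\le f(\Lambda(D^2b))<\beta',$$
which is impossible. So the maximum occurs at $t=0$. This gives (6) at $x=0$ with $C_0=\beta(2)$, and translation gives it everywhere.

For (7), write $\theta x+y=\theta x+(1-\theta)\frac{y}{1-\theta}$ and use convexity. ∎

The lemma applies to (2) with $f(r)=n\log(1+r)$. By parabolic rescaling, an entire solution of (2) on a compact time interval $I$ satisfies
$$v(\theta x,t')\le\theta v(x,t)+C(v,I,\theta)\qquad\text{for } t\le t' \text{ in } I. \tag{8}$$

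## 3. Ancient solutions

### 3.1 Condition (b) implies condition (a)

The next lemma adapts the scaling argument of Bénilan and Crandall. An additional spatial contraction makes an upper growth assumption unnecessary.

**Lemma 2.** *Let $v$ solve (2) on $\mathbb R^n\times[0,T]$. Suppose $v(\cdot,0)\ge0$ and $v(x,T)\to\infty$ as $|x|\to\infty$. Then $t\,v_t\le v+nt$.*

*Proof.* By (8), $v(x,t)\ge2v(x/2,T)-C$. So $v\to\infty$ as $|x|\to\infty$, uniformly in $t$. For $\mu>1$ and $0<\theta<1$, the function
$$\tilde v(x,t)=\mu^{-1}v(\theta x,\mu t)-nt\log(\mu/\theta^2)$$
solves (2) for $0\le t\le T/\mu$. By (8), $\tilde v\le(\theta/\mu)v+C$. Thus $\tilde v-v\to-\infty$ uniformly as $|x|\to\infty$.

At $t=0$, convexity and $v\ge0$ give $\tilde v-v\le(1-\theta)v(0,0)$. The comparison principle preserves this inequality. Letting $\theta\to1$, we get
$$\mu^{-1}v(x,\mu t)-nt\log\mu\le v(x,t).$$
Differentiating at $\mu=1$ proves the claim for $t<T$. It holds at $T$ by continuity. ∎

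Assume (b) and fix $t_*<0$. For large $k$, put $T=|t_k|$ and $s=(t_*-t_k)/T\in[\frac12,1)$. Write $E_k=MB_{2R}$ with $M\in GL_n(\mathbb R)$. The function
$$\hat v(y,\sigma)=T^{-1}v(My,t_k+T\sigma)+2\sigma\log\frac{\rho_k}{|B_{2R}|}$$
solves (2). Applying (7) to $\hat v$ with $\theta=\frac12$ gives
$$2v(x/2,t_*)+4sT\log\frac{\rho_k}{|B_{2R}|}\le v(x,t_k)+(C+2\log\rho_k+2C_0)T .$$
Let $p=Dv(0,t_*)$. Since $2\le4s\le4$ and $\rho_k\ge c$, it follows that
$$v(x,t_k)\ge2v(x/2,t_*)-C_1T\ge2v(0,t_*)+p\cdot x-C_1T,$$
where $C_1$ depends only on $n,c,C$.

Apply Lemma 2 on $[t_k,t_*]$ to $v-p\cdot x-2v(0,t_*)+C_1T$. At time $t_*$ this function is strictly convex with a critical point, so it tends to infinity as required. Dividing the resulting inequality by $T$ and letting $k\to\infty$ gives $v_t(x,t_*)\le C_1+n$. This bound is independent of $x$ and $t_*$, so (a) holds.

### 3.2 A Hessian estimate without a lower bound on the speed

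Let $w_t=\log\det D^2w+\text{const}$, with $D^2w>0$. Put $\mathcal P=\partial_t-w^{ij}\partial_{ij}$ and $|\nabla h|^2=w^{ij}h_ih_j$. For any constant vector $e$,
$$\mathcal Pw_t=\mathcal Pw_e=0,\qquad\mathcal Pw=w_t-n,\qquad\mathcal P(x\cdot Dw)=-2n. \tag{9}$$
For $h>0$ we also have $\mathcal P\log h=\mathcal Ph/h+|\nabla\log h|^2$.

Given $e\neq0$ and a point, complete $e_1=e$ to a basis that is orthogonal for $D^2w$ at that point. Let subscripts denote derivatives along this basis. Differentiating the equation twice gives Pogorelov's inequality at that point:
$$\mathcal P\log w_{11}=-\sum_{i,j}\frac{w_{1ij}^2}{w_{11}w_{ii}w_{jj}}+\sum_i\frac{w_{11i}^2}{w_{11}^2w_{ii}}\le-\sum_{i\ge2}\frac{(\log w_{11})_i^2}{w_{ii}}. \tag{10}$$

**Lemma 3.** *Let $w$ be as above on $\mathbb R^n\times[0,1]$. Suppose $w\ge0$, $w_t\le0$, $w(x,1)\to\infty$ as $|x|\to\infty$, and $w\le K$ on $B_1\times[0,1]$. Put*
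$$\zeta=x\cdot Dw-w_t+2nt+K+n .$$
*Then $\zeta\ge n+|w_t|+|Dw|$ and $t\,D^2w\le4050\,\zeta^4I$.*

*Proof.* For $|y|\le1$, convexity gives $K\ge w(x,t)+Dw(x,t)\cdot(y-x)$. Hence $x\cdot Dw+K\ge|Dw|$, which proves the first claim.

Fix a unit vector $e_1$ and set $\zeta_\pm=2\zeta\pm w_1$. Then $\zeta\le\zeta_\pm\le3\zeta$, and $\mathcal P\zeta_\pm=0$ by (9). For large $L\ge1$, let $\eta=1-w/L$. Then
$$\eta\le1,\qquad \mathcal P\eta=(n-w_t)/L\le\zeta,\qquad|\eta_1|\le\zeta .$$
The set $\{\eta\ge0\}$ is compact, since $w(x,t)\ge w(x,1)$. On this set the function
$$\Phi=t\,w_{11}\,\eta^9\,\zeta_+^{-2}\zeta_-^{-2}$$
has a positive maximum at a point with $t>0$ and $\eta>0$.

We compute at that point, in the basis used in (10). Write $a_i=(\log w_{11})_i$ and $b_i^\pm=(\log\zeta_\pm)_i$. The condition $D\log\Phi=0$ reads $9\eta_i/\eta=-a_i+2b_i^++2b_i^-$. By Cauchy–Schwarz,
$$9\eta_i^2/\eta^2\le a_i^2+(b_i^+)^2+(b_i^-)^2. \tag{11}$$
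By (10),
$$0\le\mathcal P\log\Phi\le\frac1t-\sum_{i\ge2}\frac{a_i^2}{w_{ii}}+\frac{9\zeta}\eta+9\sum_i\frac{\eta_i^2}{\eta^2w_{ii}}-2\sum_\pm|\nabla\log\zeta_\pm|^2 .$$
Using (11) for $i\ge2$, we obtain
$$\sum_\pm|\nabla\log\zeta_\pm|^2\le\frac1t+\frac{9\zeta}\eta+\frac{9\zeta^2}{\eta^2w_{11}} .$$
The left side is at least
$$\frac{|\nabla\zeta_+|^2+|\nabla\zeta_-|^2}{9\zeta^2}\ge\frac{2|\nabla w_1|^2}{9\zeta^2}=\frac{2w_{11}}{9\zeta^2}.$$

Put $Y=t\eta w_{11}/\zeta^4$ and multiply by $t\eta/\zeta^2$. Since $t,\eta\le1\le\zeta$, we get $\frac29Y\le10+9/Y$. Hence $Y\le50$, and $\max\Phi\le Y\le50$. Therefore $t\,w_{11}\eta^9\le50\cdot81\,\zeta^4$ throughout $\{\eta\ge0\}$. Let $L\to\infty$. ∎

### 3.3 Proof of Theorem A

By §3.1 we may assume (a). Put $\phi=v_t=\log\det D^2v$ and $\mathcal P=\partial_t-v^{ij}\partial_{ij}$. Replacing $v$ by $v(rx,t)+2nt\log r$ for a suitable $r>0$, we may assume $\phi\le0$.

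Fix $t_*<0$ and translate time so that $t_*$ becomes $0$. Subtract an affine function of $x$ so that $v(0,0)=0$ and $Dv(0,0)=0$. For $t\le0$ we then have
$$v(x,t)\ge v(x,0)\ge\max\{0,\ c|x|-C\}. \tag{12}$$
Constants below may depend on $v$ and $t_*$, but not on the parameter $T\ge1$.

**Step 1: sections at early times.** By (9), the function $H=(t+T)(\phi-n)-v$ satisfies $\mathcal PH=0$. On $\mathbb R^n\times[-T,0]$ we have $H\le-v$, which tends uniformly to $-\infty$ as $|x|\to\infty$. The maximum principle gives $H(0,0)\le\max H(\cdot,-T)$, that is,
$$m_T:=\min v(\cdot,-T)\le(n-\phi(0,0))T .$$

Put $K=n+1-\phi(0,0)$ and $\Sigma_T=\{v(\cdot,-T)\le m_T+T\}$. Then $v\le KT$ on $\Sigma_T\times[-T,0]$. John's lemma gives a point $a_T$ and a matrix $M_T$ with
$$a_T+M_TB_1\subset\Sigma_T\subset a_T+M_TB_n .$$
By (12), $|a_T|\le CT$.

Consider $v(a_T+M_Ty,-T)-T|y|^2/(2n^2)$ on $M_T^{-1}(\Sigma_T-a_T)$. It is at least $m_T+T/2$ on the boundary, and its minimum is at most $m_T$. So it has an interior minimum, where $M_T^{\top}D^2v\,M_T\ge Tn^{-2}I$. Since $\det D^2v\le1$, the matrix $N_T=T(M_TM_T^{\top})^{-1}$ satisfies
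$$\det N_T\le n^{2n}. \tag{13}$$

**Step 2: a global Hessian bound.** Apply Lemma 3 to $w(y,s)=T^{-1}v(a_T+M_Ty,\,T(s-1))$. For $-T\le t\le0$ it gives
$$(1+t/T)\,D^2v\le4050\,\zeta_T^4N_T, \tag{14}$$
where
$$\zeta_T=\frac{(x-a_T)\cdot Dv}{T}-\phi+2n\Big(1+\frac tT\Big)+K+n\ \ge\ n-\phi .$$
Since $Dv(0,0)=0$, the number $\zeta_T(0,0)$ does not depend on $T$. Thus (14) at $(0,0)$ gives $N_T\ge cI$. With (13), this yields $N_T\le CI$.

Let $T\to\infty$ along a sequence for which $a_T/T$ converges to some $\xi$. Put
$$\omega=K+3n-\xi\cdot Dv-\phi .$$
On $\mathbb R^n\times(-\infty,0]$ we obtain
$$\mathcal P\omega=0,\qquad\omega\ge n-\phi\ge n,\qquad D^2v\le C\omega^4I. \tag{15}$$
In particular $\det D^2v\ge e^{-\omega}$. Hence $\mathcal P$ is uniformly parabolic on every sublevel set of $\omega$.

**Step 3: blow-downs of supersolutions.** Write $h^\lambda(x,t)=h(\lambda x,\lambda^2t)$.

*Claim.* Suppose $\mathcal Ph\ge0$ and $h\ge\varepsilon\omega-C$ on $\mathbb R^n\times(-\infty,0]$ for some $\varepsilon>0$. Then $h^\lambda\to\inf h$ locally in measure on $\{t<0\}$ as $\lambda\to\infty$.

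We use the Krylov–Safonov weak Harnack inequality (see [IS]) in the following form, obtained from the usual one by rescaling and covering. Let $a^{ij}$ be measurable with $\nu I\le(a^{ij})\le\nu^{-1}I$. Let $g\ge0$ be smooth with $g_t-a^{ij}g_{ij}\ge0$ on $\mathbb R^n\times(-\infty,0]$. For each compact $Z\subset\{t<0\}$ there are $q,r,C>0$, depending only on $n,\nu,Z$, such that
$$\Big(\int_Zg^q\Big)^{1/q}\le C\inf_{B_r\times[-r^2,0]}g. \tag{16}$$

To prove the claim, assume $\inf h=0$. Choose a smooth, concave, nondecreasing function $\chi$ on $[0,\infty)$ with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Then $g=\chi(h)$ satisfies $\mathcal Pg\ge0$. Set $a^{ij}=v^{ij}$ on $\{h\le1\}$, and $a^{ij}=\delta^{ij}$ on $\{h>1\}$, where $g$ is constant. By (15) these coefficients are uniformly elliptic, and $g_t-a^{ij}g_{ij}\ge0$ everywhere.

Thus (16) applies to every $g^\lambda$ with the same constants. Its right side tends to $C\inf g=0$ as $\lambda\to\infty$. This proves the claim.

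**Step 4: conclusion.** By the claim, $\omega^\lambda\to\omega_0:=\inf\omega$ locally in measure. For $e\ne0$ and $\varepsilon>0$, let
$$h=\varepsilon\omega-\log v_{ee}.$$
By (10) and (15), $\mathcal Ph\ge0$ and $h\ge\frac\varepsilon2\omega-C_\varepsilon$. So the claim applies to $h$. It follows that $(v_{ee})^\lambda$ converges locally in measure to the positive constant
$$q(e)=\exp(\varepsilon\omega_0-\inf h).$$
Being the limit of $(v_{ee})^\lambda$, this constant does not depend on $\varepsilon$. The inequality $h\ge\inf h$ reads
$$\log v_{ee}\le\log q(e)+\varepsilon(\omega-\omega_0).$$
Letting $\varepsilon\to0$ gives $v_{ee}\le q(e)$.

By polarization, $(D^2v)^\lambda$ converges locally in measure to a constant matrix $Q$ with $Qe\cdot e=q(e)$. Thus $Q>0$, and $D^2v\le Q$ for $t\le0$.

Undoing the time translation shifts the rescaled functions by $t_*/\lambda^2\to0$. This does not affect local convergence in measure to a constant. So $Q$ is independent of $t_*$, and $D^2v\le Q$ on the whole original domain. Bounded convergence gives the convergence in $L^p_{\rm loc}$. The bound and the convergence together give $\det Q=\sup\det D^2v$.

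Finally, suppose $\phi(x_1,t_1)=\log\det Q$. Since $\mathcal P\phi=0$, the strong maximum principle gives $\phi\equiv\log\det Q$ for $t\le t_1$. As $0<D^2v\le Q$, this forces $D^2v=Q$ there. The stated form of $v$ follows. ∎

### 3.4 Proof of Corollary B

(i) Differentiating the hypothesis gives
$$\phi(Gx,\lambda^2t)=\phi(x,t),\qquad G^\top D^2v(Gx,\lambda^2t)\,G=\lambda^2D^2v(x,t).$$
Hence $|\det G|=\lambda^n$, and (b) holds with $t_k=-\lambda^{2k}$ and $E_k=G^kB_1$.

The matrix $Q$ of Theorem A satisfies $Qe\cdot e=\sup v_{ee}$, so $G^\top QG=\lambda^2Q$. Thus $O=G/\lambda$ preserves $Q$ and Lebesgue measure. Moreover $\phi(x,t)=\phi^{\lambda^k}(O^kx,t)$. So $\phi$ and $\phi^{\lambda^k}$ have the same distribution on every cylinder $\{Qx\cdot x\le r\}\times[t_1,t_2]$ with $t_2<0$. Letting $k\to\infty$ gives $\phi\equiv\log\det Q$. Therefore $D^2v\equiv Q$.

(ii) Put $\kappa=2\operatorname{tr}A-n\ge0$ and $\tau=-t$. Then
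$$v(x,t)=\tau\,u(\tau^{-A}x)+\kappa(\tau\log\tau-\tau)$$
solves (2). It satisfies (b) with $E=\tau^AB_1$, for which $\rho=|B_1|\tau^{\kappa/2}$. By Theorem A, $v_t$ is bounded above. Since $v_t(0,t)=-u(0)-\kappa\log\tau$, letting $\tau\to0$ forces $\kappa=0$. Now (i) applies with $G=\lambda^{2A}$.

For $a<\frac12$, let $U$ be the even solution of $U''=e^{\psi}$, where $\psi=axU'-U$ and $U(0)=U'(0)=0$. Then
$$\psi''=e^\psi(ax\psi'+2a-1),\qquad\psi'(0)=0,$$
so $\psi'<0$ for $x>0$. Hence $0<U''\le1$, and $U$ is entire and not quadratic. Take $u=\sum_iU(x_i)$. ∎

## 4. General operators

For a solution of (4), put
$$\phi=\tfrac12x\cdot Du-u,\qquad\mathcal L=F^{ij}(D^2u)\partial_{ij}-\tfrac12x\cdot D .$$
Since $\phi_{ij}=\frac12x_ku_{ijk}$ and $F^{ij}u_{ijk}=\phi_k$, we have $\mathcal L\phi=0$. This identity, and the strategy of showing that $\phi$ attains its maximum, come from [CCY]. A penalization like the following is used in [PW].

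**Lemma 4.** *Let $V\subset\mathbb R^N$ be a subspace and let $W\ge1$ be smooth. Suppose that $\phi$ and $W$ are invariant under translations in $V^\perp$, and that $W|_V$ is proper. Suppose also that*
$$\phi\le\varepsilon W+C_\varepsilon\ \text{ for every }\varepsilon>0,\qquad\mathcal LW\le C(1+|\phi|)-\tfrac12W. \tag{17}$$
*Then $u=u(0)+\frac12D^2u(0)x\cdot x$.*

*Proof.* For $0<\delta\le1$, the function $\phi-\delta W$ attains its maximum over $\mathbb R^N$ at some $x_\delta\in V$. At that point $\phi\ge\phi(0)-W(0)$ and $\mathcal LW\ge0$. By (17), at $x_\delta$ we have
$$W\le2C(1+|\phi|)\le C'+\tfrac12W,$$
with $C'$ independent of $\delta$. So the points $x_\delta$ stay in a compact set. Any limit point as $\delta\to0$ is a global maximum point of $\phi$.

By the strong maximum principle, $\phi\equiv-u(0)$. Thus $u-u(0)$ is smooth and homogeneous of degree two, hence a quadratic form. ∎

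**Proof of Theorem D.** The function $v=-t\,u(x/\sqrt{-t})$ satisfies $v_t=F(D^2v)\le f(\Lambda(D^2v))$. Apply (7) between the times $-1$ and $-\lambda^{-2}$:
$$\lambda^{-2}u(\lambda\theta x)\le\theta u(x)+C_\theta\qquad(\lambda\ge1,\ 0<\theta<1). \tag{18}$$
Since $u$ lies above an affine function, the left side has nonnegative lower limit as $\lambda\to\infty$. Hence $u$ is bounded below.

Next take $\lambda=\mu/\theta$ with $\mu>1$. Convexity and (18) give
$$x\cdot Du(x)\le\frac{u(\mu x)-u(x)}{\mu-1}\le\frac{\mu^2/\theta-1}{\mu-1}\,u(x)+C_{\mu,\theta}.$$
The coefficient of $u$ can be made equal to any number greater than $2$. Therefore
$$\phi\le\varepsilon u+C_\varepsilon\qquad\text{for every }\varepsilon>0. \tag{19}$$

Let $V$ be the linear span of $Du(\mathbb R^N)$. Both $u$ and $\phi$ are invariant under translations in $V^\perp$. Choose a basis $p_1,\dots,p_m\in Du(\mathbb R^N)$ of $V$, and put $p_0=0$. Since $u$ is convex and bounded below,
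$$u(x)\ge\max_{0\le i\le m}p_i\cdot x-C .$$
Let $\bar p$ be the barycentre of $p_0,\dots,p_m$. For large $C_1$, the function $W=u-\bar p\cdot x+C_1$ satisfies $W\ge1+c|x|$ on $V$, with $c>0$. In particular $|u|\le CW$, so (19) gives the first condition in (17).

By (5) and the lower bound on $u$,
$$\mathcal LW=F^{ij}u_{ij}-\phi-\tfrac12u+\tfrac12C_1-\tfrac12W\le C(1+|\phi|)-\tfrac12W .$$
Lemma 4 now proves the rigidity statement.

For sharpness, put $h=g^{-1}$. Then
$$\int_{g(1)}^\infty \frac{dp}{h(p)}=\int_1^\infty\frac{g(r)-g(1)}{r^2}\,dr=\infty .$$
Solve $U''=h(\psi)$, where $\psi=\frac12xU'-U$, with $U(0)=0$ and $U'(0)=1$. We have $\psi'=\frac12(xh(\psi)-U')$, and $U'$ is increasing. Hence
$$\operatorname{sgn}(x)\,\psi'\le\tfrac12\big(|x|h(\psi)+1\big).$$
Because the integral above diverges, $\psi$ stays bounded above on bounded intervals. So $U''$ stays bounded there, and $U$ is entire. It is convex, and it is not quadratic because $\psi'(0)\ne0$. Take $u(x)=U(x_1)$. ∎

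## 5. Kähler–Ricci shrinkers

Regard $\log\det(u_{i\bar j})$ as a function $F$ of the real Hessian. It is elliptic, and
$$F^{kl}(S)S_{kl}=n,\qquad F(S)\le n\log(1+\Lambda(S))$$
on its whole domain. So Theorem C(ii) follows from Theorem D.

For part (i) we need a maximum principle in which the subsolution may grow as fast as the available supersolution.

**Lemma 5.** *Let $\mathcal P=\partial_t-a^{kl}\partial_{kl}$ have smooth, positive definite coefficients on $\mathbb R^N\times[t_0,t_1]$. Suppose some smooth $U\ge|x|^2$ satisfies $\mathcal PU\ge0$. If $g$ is smooth and*
$$\mathcal Pg\le0,\qquad g\le C(1+|x|^2),\qquad g(\cdot,t_0)\le0,$$
*then $g\le0$.*

*Proof.* Fix $(x,t)$. Let $X_s$ solve
$$dX_s=\sqrt{2a(X_s,t-s)}\,d\mathbf B_s,\qquad X_0=x,$$
up to explosion, where $\mathbf B$ is a Brownian motion. For $R>|x|$, let $\sigma_R$ be the minimum of $t-t_0$ and the first time at which $|X_s|=R$.

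The stopped process is a bounded martingale. Doob's inequality and Itô's formula give
$$\mathbb E\sup_{s\le\sigma_R}|X_s|^2\le4\,\mathbb E|X_{\sigma_R}|^2\le4\,\mathbb E\,U(X_{\sigma_R},t-\sigma_R)\le4U(x,t).$$
By monotone convergence, $X^*=\sup_R\sup_{s\le\sigma_R}|X_s|$ is square integrable. Applying Itô's formula to $g$, we get
$$g(x,t)\le\mathbb E\,g(X_{\sigma_R},t-\sigma_R)\le C(1+R^2)\,\mathbb P(X^*\ge R).$$
The right side tends to $0$ as $R\to\infty$. ∎

**Proof of Theorem C(i).** Let $v(z,t)=-t\,u(z/\sqrt{-t})$, so that $v_t=\log\det(v_{i\bar j})$.

**Step 1: superlogarithmic growth improves to quadratic growth.** By hypothesis there is $C_1$ with $u\ge(n+2)\log(1+|z|^2)-C_1$. For $-1\le t<0$, put
$$k(t)=1-(n+1)t\ge1,\qquad\underline v=k(t)\log(1+|z|^2)-C_1 .$$
This shrinking Fubini–Study potential is a subsolution, because
$$\log\det(\underline v_{i\bar j})=n\log k-(n+1)\log(1+|z|^2)\ge\underline v_t .$$
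We have $\underline v\le v$ at $t=-1$. By hypothesis, $v-\underline v\to\infty$ as $|z|\to\infty$, uniformly on each interval $[-1,t_1]$ with $t_1<0$. The comparison principle gives
$$v(z,t)\ge\log(1+|z|^2)-C_1\qquad(-1\le t<0).$$

Choose $r>0$ with $\log(1+r^2)\ge C_1+1$. Then $\lambda^{-2}u(\lambda z)\ge1$ for $|z|=r$ and all $\lambda\ge1$. On the other hand, (6) gives $\lambda^{-2}u(\lambda z)\le\max_{B_{R+r}}u+C_0$ for the same $z$ and $\lambda$. Hence, for some $c>0$,
$$2c|z|^2-C\le u(z)\le C(1+|z|^2). \tag{20}$$

**Step 2: $\phi$ is bounded above.** Fix $t_0<-1$ and let $\mathcal P=\partial_t-v^{i\bar j}\partial_i\partial_{\bar j}$ on $\mathbb C^n\times[t_0,-1]$. By the arithmetic–geometric mean inequality,
$$\mathcal P(v-c|z|^2)=v_t-n+c\sum_iv^{i\bar i}\ge v_t-n+cn\,e^{-v_t/n}\ge-C .$$
By this and (20), for large $C_2$ the function
$$U=c^{-1}\big(v-c|z|^2+C_2(1+t-t_0)\big)$$
satisfies the hypotheses of Lemma 5.

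For $\mu>1$ close to $1$, define
$$\tilde v(z,t)=\mu^{-1}v\big(z,t_0+\mu(t-t_0)\big)+(1-\mu^{-1})\,v(z,t_0)-n(t-t_0)\log\mu .$$
The middle term is plurisubharmonic, so $\tilde v_t\le\log\det(\tilde v_{i\bar j})$. Concavity of $\log\det$ then gives $\mathcal P(\tilde v-v)\le0$. The difference $\tilde v-v$ vanishes at $t_0$, and it grows at most quadratically by (20). Lemma 5 yields $\tilde v\le v$.

Differentiate this inequality in $\mu$ at $\mu=1$, with $t=-1$. Since $v_t(\cdot,-1)=\phi$, we get
$$(|t_0|-1)\big(\phi(z)-n\big)\le u(z)-|t_0|\,u\big(z/\sqrt{|t_0|}\big).$$
Divide by $|t_0|$ and let $t_0\to-\infty$. This gives $\phi\le n-u(0)$.

**Step 3: conclusion.** By (20), the function $W=u-\min u+1$ is proper. It satisfies
$$\mathcal LW=n-\phi-u\le C(1+|\phi|)-\tfrac12W .$$
Since $\phi$ is bounded above, Lemma 4 applies with $V=\mathbb R^{2n}$. Hence $u$ is quadratic. ∎

## References

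- [CCY] A. Chau, J. Chen, Y. Yuan, *Rigidity of entire self-shrinking solutions to curvature flows*, J. reine angew. Math. 664 (2012); arXiv:1003.3246.
- [CHS] Chen, Hu, Sheng, *Pogorelov interior estimates and a Liouville theorem for the complex Monge–Ampère equation*, arXiv:2609.18265.
- [CL] Chu, Liu, *Interior $C^2$ estimates and a Liouville theorem for the complex Monge–Ampère equation under a quadratic lower bound*, arXiv:2610.28375.
- [DLY] G. Drugan, P. Lu, Y. Yuan, *Rigidity of complete entire self-shrinking solutions to Kähler–Ricci flow*, Int. Math. Res. Not. (2015).
- [DX] Q. Ding, Y. L. Xin, *The rigidity theorems for Lagrangian self-shrinkers*, J. reine angew. Math. 692 (2014); arXiv:1112.2453.
- [GH] C. E. Gutiérrez, Q. Huang, *A generalization of a theorem by Calabi to the parabolic Monge–Ampère equation*, Indiana Univ. Math. J. 47 (1998).
- [HW] R. Huang, Z. Wang, *On the entire self-shrinking solutions to Lagrangian mean curvature flow*, Calc. Var. 41 (2011); arXiv:0911.2849.
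- [IS] C. Imbert, L. Silvestre, *An introduction to fully nonlinear parabolic equations*, in Lecture Notes in Math. 2086, Springer, 2013.
- [PW] Y. Pan, W. Wang, *A Bernstein theorem for the self-shrinking $J$-equation and some generalizations*, arXiv:2606.29546.
- [W1] W. Wang, *Rigidity of entire self-shrinking solutions to Kähler–Ricci flow on complex plane*, Proc. Amer. Math. Soc. (2017); arXiv:1602.00368.
- [W2] W. Wang, *Rigidity of entire convex self-shrinking solutions to Hessian quotient flows*, Int. Math. Res. Not. (2018); arXiv:1610.09285.
- [W3] W. Wang, *Rigidity of self-shrinking solutions to geometric flows and isoperimetric problems of closed three-manifolds*, Ph.D. thesis, as cited in [PW].
- [XB] J. Xiong, J. Bao, *On Jörgens, Calabi, and Pogorelov type theorem and isolated singularities of parabolic Monge–Ampère equations*, J. Differential Equations 250 (2011).
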